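\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ab}{|\cdot|}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Endoscopic functoriality for split groups of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70 (primary); 22E50 (secondary)}
\keywords{endoscopic transfer, similitude group, half-spin group, residual representation}

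\begin{abstract}
Let $G$ be a split reductive group of classical type over a number field, with arbitrary centre and isogeny type. We show that every globally generic cuspidal representation of a split endoscopic group has a weak functorial lift to $G$. No local hypothesis is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a number field with ad\`ele ring $\A$, and let $G$ be a split connected reductive group over $F$. The Satake parameters of an automorphic representation $\pi$ of $G(\A)$ form a family $c(\pi)$ of semisimple conjugacy classes in the dual group $\widehat G$. We identify two families that agree at almost all places, and call a family \emph{automorphic} if it has the form $c(\pi)$. A \emph{split endoscopic group} of $G$ is a split group $H$ whose dual group is the connected centralizer of a semisimple element $s\in\widehat G$. If the centre of $G$ is connected, every endoscopic group is of this kind. The principle of functoriality predicts that the inclusion $\widehat H\subseteq\widehat G$ takes automorphic families to automorphic families.

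We say that $G$ is of \emph{classical type} if each of its simple factors has type $A$, $B$, $C$ or $D$.

\begin{theorem}\label{thm: main}
Let $G$ be split of classical type and let $H$ be a split endoscopic group of $G$. If $\sigma$ is a globally generic cuspidal representation of $H(\A)$, then the image of $c(\sigma)$ in $\widehat G$ is automorphic.
\end{theorem}

For symplectic, special orthogonal and general spin groups this follows from the transfer to $GL(N)$ and the description of its image \cite{Ar,AS1,AS2,CKPSS,GRS,HuS}, except that in type $D$ one obtains the Satake classes only up to an outer automorphism at each place. That method cannot see the kernel of $Spin(N,\mathbb C)\to SO(N,\mathbb C)$, so it does not apply to the other isogeny types.

For $GSp(2n)$ and $GSO(2n)$, Xu \cite{Xu1,Xu2} constructed global $L$-packets by the stable trace formula and conjectured that endoscopic transfer preserves them \cite[Conjecture 4.3]{Xu2}. He proved this when one of the two factors of the endoscopic parameter has no constituent of \emph{$GL$-type}. These are the constituents that factor, at every place, through a Levi subgroup which is a product of general linear groups. They occur naturally: a Maass form on $PGSO(2n)$ that is spherical at all places and has cuspidal standard transfer gives one. When both factors are of $GL$-type, the element $s$ is trivial in every local component group, and stability no longer separates the endoscopic term of the trace formula from the stable term.

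We avoid the trace formula in type $D$. Let $G_{2n}$ be the extended Clifford group of a split quadratic space of dimension $2n$ (Section~\ref{sec: groups}). It contains $GSpin(2n)$ and is an extension of $GSO(2n)$ by a central $\Gm$, which we call the group of scalars. Its derived group is simply connected and its centre is connected, so it governs all split groups of type $D_n$. The endoscopic transfer of Satake classes is an operation $\oplus$, written out in \eqref{eq: sum}.

\begin{theorem}\label{thm: D}
Let $m,n\geqslant2$. Let $\sigma$ and $\epsilon$ be globally generic cuspidal representations of $G_{2n}(\A)$ and $G_{2m}(\A)$ on which the scalars act by the same character. Then $c(\sigma)\oplus c(\epsilon)=c(\pi)$ for an automorphic representation $\pi$ of $G_{2n+2m}(\A)$. If the standard transfers of $\sigma$ and $\epsilon$ have no common isobaric summand, then $\pi$ can be chosen cuspidal and globally generic.
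\end{theorem}

The following cases of Theorem~\ref{thm: main} are not covered by the works cited above:
\begin{itemize}
\item the half-spin groups, and arbitrary central products involving them;
\item $Spin(2n)$ and $GSpin(2n)$, with no ambiguity by outer automorphisms;
\item $GSp(2n)$, $GSO(2n)$ and their adjoint groups, for parameters of $GL$-type.
\end{itemize}
The last case gives Xu's conjecture for split elliptic data at almost all places (Proposition~\ref{prop: Xu}).

These results fall short of endoscopic functoriality in general. We prove nothing about exceptional groups or non-split endoscopic groups, we do not treat non-generic parameters, and we do not identify the ramified components of the lift. In type $C$ we use \cite{Xu2}, and hence \cite{Ar} and the twisted weighted fundamental lemma (see \cite{HD}). The other types do not depend on these.

The lift is an integral against a Fourier coefficient of a residual representation. For the classical groups this kernel is due to Ginzburg \cite{Gi}; see also \cite{GH} for a case related to $GSO(10)$, and \cite{GS,Ji} for related constructions. We carry it over to $G_{2n}$, allow both standard transfers to be isobaric, and prove from the beginning the two properties that we need. Root exchange \cite{GRS} is organized by deforming a grading, as in Gomez--Gourevitch--Sahi \cite{GGS}. The local computation is modelled on Kudla's filtration of the Weil representation \cite{Ku}.

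The paper is arranged as follows. Section~\ref{sec: groups} introduces the groups and recalls their local and global theory. Section~\ref{sec: Fourier} treats Fourier coefficients, and Section~\ref{sec: residual} constructs the residual representation. In Section~\ref{sec: kernel} we define the lift and state its two properties. They are proved in Sections~\ref{sec: unramified} and~\ref{sec: nonvanishing}. The main theorems are deduced in the final section.

\section{Extended Clifford groups}\label{sec: groups}

By a \emph{space} we mean an even-dimensional quadratic space $V$ together with a decomposition $V=V^+\oplus V^-$ into totally isotropic subspaces. Orthogonal sums of spaces will respect these decompositions. Let $\mu(t)$ be the similitude that equals $t$ on $V^+$ and $1$ on $V^-$. It acts on the even Clifford algebra, and we put
\[
G(V)=GSpin(V)\rtimes_\mu\Gm ,
\]
with $GSpin(0)=\Gm$. This is $G_{2n}$ if $\dim V=2n$. Let $\lambda$ be the projection to the second factor, and let $\sn$ be the spinor norm, extended by $\sn(\mu(t))=1$. For $V\neq0$ the quotient of $G(V)$ by the scalars is $GSO(V)$. For $n\geqslant2$ the derived group is $Spin(V)$. The cocharacters of $GSpin(V)$ together with $\mu$ generate the coweight lattice, so the centre is connected.

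Unipotent subgroups of $SO(V)$ lift uniquely to $G(V)$. If $V=X\oplus V'\oplus X^*$ with $X\subseteq V^+$, then the stabilizer of $X$ has Levi subgroup $GL(X)\times G(V')$. Here $GL(X)$ is lifted so that $\sn=\det$, and the cocharacter $\mu$ of $V'$ is identified with that of $V$.

\subsection{Local theory}
A basis of $V^+$ gives a maximal torus $GL(1)^n\times G(0)$. We write its characters as $(\omega;\chi_1,\dots,\chi_n;\nu)$, where $\omega$ is the restriction to the scalars and $\nu$ is the restriction to the image of $\mu$. The compositions with the coroots are $(\chi_i\chi_j^{-1})^{\pm1}$ and $(\chi_i\chi_j\omega^{-1})^{\pm1}$ for $i\neq j$. Satake classes are Weyl orbits of unramified characters.

The proper elliptic endoscopic groups of $G_{2N}$ are
\[
\{(g_1,g_2)\in G_{2n}\times G_{2m}:\lambda(g_1)=\lambda(g_2)\}/\Gm,\qquad n+m=N,\quad n,m\geqslant2,
\]
where $\Gm$ is embedded antidiagonally in the scalars. The transfer of Satake classes is
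\begin{equation}\label{eq: sum}
(\omega;\chi_1,\dots,\chi_n;\nu)\oplus(\omega;\eta_1,\dots,\eta_m;\nu')=(\omega;\chi_1,\dots,\chi_n,\eta_1,\dots,\eta_m;\nu\nu').
\end{equation}

\subsection{Global theory}\label{subsec: global}
We write $[G]=G(F)\backslash G(\A)$. All functions on such quotients are smooth and of uniform moderate growth.

Suppose that $G_1\subseteq G_2$ are split and have the same derived group. Every cuspidal representation of $G_1(\A)$ occurs in the restriction of the functions of a cuspidal representation of $G_2(\A)$ \cite[Theorem 4.14]{HiS}. If the first is globally generic, so is the second. Restriction of functions acts on Satake classes by $\widehat G_2\to\widehat G_1$.

Let $\sigma$ be a unitary globally generic cuspidal representation of $G_{2n}(\A)$, $n\geqslant2$, with scalar character $\omega$. Since the centre is connected, $\sigma$ is generic for every Whittaker datum. By Asgari and Shahidi \cite{AS1,AS2}, applied to its restriction to $GSpin(2n)$, it has a \emph{standard transfer}
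\begin{equation}\label{eq: AS}
\tau_1\boxplus\dots\boxplus\tau_r,\qquad \tau_i\cong\tau_i^\vee\otimes\omega,
\end{equation}
to $GL(2n)$, where the $\tau_i$ are unitary, cuspidal and pairwise non-isomorphic. At almost all places its Satake parameters are the characters $\chi_j$ and $\omega\chi_j^{-1}$. By \cite{JS} their real exponents lie in $(-\frac12,\frac12)$.

\begin{lemma}\label{lem: extract}
Let $G$ be split and let $\Theta\neq0$ be a function on $[G]$. Suppose that at almost all places $\Theta$ is spherical and is a Hecke eigenfunction, with Satake family $c$. Then $c$ is the image of $c(\pi_M)$ for a cuspidal representation $\pi_M$ of a Levi subgroup $M$, which is proper if $\Theta$ is not cuspidal. In particular $c$ is automorphic.
\end{lemma}

\begin{proof}
Choose $P=MN$ minimal such that the constant term $\Theta_P$ is not zero. After translating at the bad places and normalizing, we get a non-zero cuspidal function on $[M]$. It is an eigenfunction for the images of the spherical Hecke algebras of $G$ in those of $M$. Fix a good place $v$, and let $A_M$ be the connected centre of $M$. The Hecke algebra of $M(F_v)$ is finite over that of $G(F_v)$, so we may assume that $A_M(F_v)$ acts by a character. Since $A_M(F_v)$ is cocompact in $[A_M]$, we may further assume that $[A_M]$ acts by a character. After a twist, the function is now a square-integrable cuspidal function, and we take for $\pi_M$ any representation on which it has a non-zero projection. The last assertion follows from \cite{La}.
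\end{proof}

\section{Fourier coefficients}\label{sec: Fourier}

Let $\bV$ be a space, $\bG=G(\bV)$ and $\g=\mathfrak{so}(\bV)$. Fix a non-trivial character $\psi$ of $F\backslash\A$. Let $R$ be a unipotent subgroup with Lie algebra $\fr$. If $Y\in\g$ and $\tr(Y[\fr,\fr])=0$, then $\psi_Y(\exp X)=\psi(\tr YX)$ is a character of $R$. For a function $\phi$ on $[\bG]$, and for a smooth representation $\Sigma$ of $\bG(F_v)$ at a finite place, we put
\[
\phi^{R,Y}(g)=\int_{[R]}\phi(rg)\psi_Y(r)^{-1}dr,\qquad J(\Sigma;R,Y)=\Sigma_{R,\psi_Y}\otimes\delta_\fr^{-1/2}.
\]
The second object is a representation of the stabilizer of $(R,\psi_Y)$, and $\delta_\fr$ is the absolute value of the determinant of the adjoint action on $\fr$. The functor $J$ is exact. If a Fourier coefficient of $\phi$ is not identically zero, neither is the coefficient along any subgroup with the restricted character.

Two unipotent subgroups $R^+$ and $R^-$ are \emph{related by an exchange} (for $Y$) if they normalize each other, $\psi_Y$ is a character of each, and $\tr(Y[\cdot,\cdot])$ is a perfect pairing between the abelian Lie algebras $\fr^+/\fr$ and $\fr^-/\fr$, where $R=R^+\cap R^-$.

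\begin{lemma}\label{lem: exchange}
Suppose that $R^+$ and $R^-$ are related by an exchange.
\begin{enumerate}
\item $J(\Sigma;R^+,Y)\cong J(\Sigma;R^-,Y)$, equivariantly for the common stabilizer.
\item Let $D$ be a product of a semisimple group and a unipotent group that stabilizes both pairs $(R^\pm,\psi_Y)$, and let $u$ be rapidly decreasing on $[D]$. Then
$\int_{[D]}\phi^{R^+,Y}(dg)u(d)\,dd$
vanishes for all $g$ if and only if the same integral for $R^-$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the usual root exchange \cite[Lemma 7.1]{GRS}, \cite{GGS}. For (1), the module $\Sigma_{R,\psi_Y}$ is a multiple of the Schr\"odinger representation on $C_c^\infty(\fr^+/\fr)$. The coinvariants of the latter under $R^+$ and $R^-$ are given by integration and by evaluation at $0$. These transform by $\delta_{\fr^+/\fr}^{1/2}$ and $\delta_{\fr^-/\fr}^{1/2}$ respectively, which accounts for the normalization. For (2), we have
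\[
\phi^{R^-,Y}(dg)=\int_{R(\A)\backslash R^-(\A)}\phi^{R^+,Y}(dyg)\psi_Y(y)^{-1}dy ,
\]
and symmetrically. Inserting $x\in R^+(\A)$ after $y$ multiplies the integrand by $\psi_Y(x)$ times the pairing of $x$ with $y$. By the smoothness of $\phi$, the integrand therefore decreases rapidly in $y$, with bounds of moderate growth in $d$. So we may interchange the two integrals.
\end{proof}

Part (2) also holds when $D$ has a factor $GSpin$, provided that the integrand is invariant under its scalars and we integrate modulo them.

Let $h$ be a cocharacter of $SO(\bV)$, written additively. We call the $h$-degree of a vector of $\bV$ its \emph{level}. Let $U_h$ be the group whose Lie algebra is the part of $\g$ of positive degree. If $f\in\g$ has degree $-1$, then $\psi_f$ is a character of $U_h$, and we abbreviate $J(h,f)=J(\Sigma;U_h,f)$. We write $\g^f$ for the centralizer of $f$.

Let $z$ be a cocharacter with weights in $\{1,0,-1\}$ on $\bV$ that commutes with $h$ and $f$. Let $\g_{a,b}$ be the part of $\g$ of $h$-degree $a$ and $z$-degree $b$. We assume:
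\begin{equation}\label{eq: hyp}
\text{$2(h-cz)$ is a neutral element for $f$ for some $c\geqslant0$,\quad and\quad $\g^f_{0,2}=0$.}
\end{equation}
The first condition implies that $\g^f_{a,b}=0$ for $a>0>b$. Define the vector groups
\[
A=\exp\g^f_{0,1},\qquad A'=\exp\g^f_{-1,2}.
\]

\begin{lemma}\label{lem: step}
Let $\varphi\in\g_{0,-1}$. One passes from $(U_h,\psi_f)$ to $(U_{h+z},\psi_{f+\varphi})$ by the following operations: an exchange; adjoining $A$ with the character $\psi_\varphi$; an exchange; adjoining $A'$ with the trivial character; an exchange. All of them are equivariant for the centralizer of $h,z,f,\varphi$, and the first is also equivariant for $A$.
\end{lemma}

\begin{proof}
For $0\leqslant t\leqslant1$ let $\fr_t$ be the sum of the $\g_{a,b}$ with $a+tb>\frac12$. It changes only at $t=\frac14,\frac12,\frac34$. At these values a space $\mathfrak x$ enters and a space $\mathfrak y$ leaves, namely
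\[
(\mathfrak x,\mathfrak y)=(\g_{0,2},\g_{1,-2}),\quad(\g_{0,1},\g_{1,-1}),\quad(\g_{-1,2},\g_{2,-2}).
\]
Both spaces have degree $\frac12$ for $h+tz$, and $f$ and $\varphi$ are orthogonal to everything of degree greater than $1$. The pairing $\tr(f[\cdot,\cdot])$ between $\mathfrak x$ and $\mathfrak y$ has kernels $\mathfrak x^f$ and $\mathfrak y^f=0$. At $t=\frac12,\frac34$ it is unchanged if we add $\varphi$ to $f$. So the group just before $t$, with $\exp\mathfrak x^f$ adjoined, is related by an exchange to the group just after $t$.
\end{proof}

We call this the \emph{step} from $(h,f)$ to $(h+z,f+\varphi)$. Locally, adjoining a group $\exp\mathfrak a$ replaces $J$ by its twisted coinvariants, tensored with $\delta_{\mathfrak a}^{-1/2}$.

\section{The residual representation}\label{sec: residual}

Fix $m\geqslant2$, a space $V_0$ of dimension $2m$, and a unitary globally generic cuspidal representation $\epsilon$ of $G(V_0)(\A)$. Let $\omega$ be its scalar character and $\tau=\tau_1\boxplus\dots\boxplus\tau_r$ its standard transfer. For $n\geqslant0$ let $\bV$ be a space of dimension $2m(2n+1)$. Let $P\subseteq\bG$ be the stabilizer of a flag in $\bV^+$ with Levi subgroup $M=GL(2m)^n\times G(V_0)$. A function on $[\bG]$ is called \emph{$P$-generic} if its constant term along $P$ has a non-zero Whittaker coefficient on $M$, after a right translation.

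\begin{proposition}\label{prop: residue}
There is an irreducible space $\mathcal E$ of automorphic forms on $\bG$ which contains a $P$-generic form and has the same Satake family as the representation induced from
\[
\tau\ab^{-n}\otimes\dots\otimes\tau\ab^{-1}\otimes\epsilon .
\]
\end{proposition}

\begin{proof}
Let $w_1$ be the longest Weyl element that preserves the positive roots of $M$. Since $2m$ is even, it acts trivially on the roots of $G(V_0)$. Apply $w_1^{-1}$ to the cuspidal support of the displayed representation. By \eqref{eq: AS} we obtain, up to a character of $\lambda$ which we suppress, the value at $s^0_{ij}=j$ of
\[
\bigotimes_{j=n}^{1}\bigotimes_{i=r}^{1}\tau_i\ab^{s_{ij}}\otimes\epsilon .
\]
Let $E(\Phi,s)$ be the associated Eisenstein series and $M(w,s)$ the intertwining operators.

The singularities of $E$ near $s^0$ are among those of the rank one factors of the $M(w,s)$ \cite[IV.1]{MW2}. A factor on a general linear group is evaluated at a non-negative integer. By \cite{MW1} it is holomorphic there, except for a simple pole along $s_{ij}-s_{i,j-1}=1$.

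The remaining factors are attached to $\tau_i\ab^{s_{ij}}\otimes\epsilon'$, where $\epsilon'$ is a twist of $\epsilon$ or of its outer conjugate. Their poles at positive points are simple. There is no pole at $s_{ij}=j\geqslant2$, by the following argument of Kim \cite{Ki}. A pole would give a square-integrable residue, and the inducing datum would be self-associate. Fix an unramified place. The representations induced from $\tau_i\ab^x\otimes\epsilon'$ at that place would be Hermitian for real $x$, and the spherical constituent at $x=j$ would be unitary. For $x\geqslant2$ the bounds of \S\ref{subsec: global} show that no coroot takes the value $\ab^{\pm1}$. As the centre is connected, these representations are irreducible \cite{Ka}. They would then be unitary for all $x\geqslant2$, which is impossible because their matrix coefficients are unbounded for large $x$.

Thus $\Delta(s)E(\Phi,s)$ is holomorphic at $s^0$, where
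\[
\Delta(s)=\prod_i\Big((s_{i1}-1)\prod_{j\geqslant2}(s_{ij}-s_{i,j-1}-1)\Big).
\]
Let $\phi_\Phi$ be its value there. The positive roots belonging to the factors of $\Delta$ form a basis, and $s^0$ is a combination of them with strictly positive coefficients. Only those $w$ that make all these roots negative contribute to the cuspidal constant terms of $\phi_\Phi$. So $\phi_\Phi$ is square integrable modulo the centre by Langlands' criterion \cite[I.4.11]{MW2}, and it generates a semisimple representation.

In the constant term along $P$, the only term with central exponent $(-n,\dots,-1)$ is the Eisenstein series on $M$ formed from $\Delta(s)M(w_1,s)\Phi$. Take $\Phi$ spherical outside a large finite set $S$. The places outside $S$ contribute to $M(w_1,s)$ a product of quotients $L^S(x)/L^S(x+1)$. At $s^0$ the numerators are
\[
L^S(j-j',\tau_i\times\tau_{i'}^\vee)\ \ (j>j'),\quad L^S(j+j',\tau_i\times\tau_{i'}^\vee),\quad L^S(j,\tau_i\times\tau^\vee),\quad L^S(2j,\tau_i,\wedge^2\otimes\omega^{-1}).
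\]
The last product converges absolutely by \cite{LRS}. By \cite{JS,Sh}, none of these functions vanishes, and their poles are exactly the zeros of $\Delta$. The denominators are finite and non-zero. The operator at the places in $S$ is not zero at $s^0$, as one sees from sections supported in the open cell. Hence $\Delta(s)M(w_1,s)\Phi$ is non-zero at $s^0$ for some $\Phi$.

The Eisenstein series on $M$ is evaluated on the unitary axis of each factor $GL(2m)$. There it realizes the irreducible representation in the statement. It is globally generic by \cite{Sh}, because the $\tau_i$ are distinct. So $\phi_\Phi$ is $P$-generic, and we take for $\mathcal E$ a suitable irreducible summand of the representation it generates.
\end{proof}

Now fix a good finite place, and let $(\omega;\eta_1,\dots,\eta_m;\nu')$ be the Satake parameter of $\epsilon$. Put $\theta_i=\eta_i$ and $\theta_{m+i}=\omega\eta_i^{-1}$. The Satake parameter of $\mathcal E$ is
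\begin{equation}\label{eq: parameter}
(\omega;\ \theta_1\ab^{-n},\dots,\theta_{2m}\ab^{-n},\ \dots,\ \theta_1\ab^{-1},\dots,\theta_{2m}\ab^{-1},\ \eta_1,\dots,\eta_m;\ \nu').
\end{equation}
Label each basis vector of $\bV^+$ by its entry $\chi$ in this list, and the dual vector by $\omega\chi^{-1}$. Let $X_i$ be the span of the $2n+1$ vectors whose formal labels are $\eta_i\ab^j$, $-n\leqslant j\leqslant n$. Let $Q$ be the stabilizer of the isotropic flag $X_1\subset X_1\oplus X_2\subset\cdots$. Its Levi subgroup has a one-dimensional representation whose normalized Jacquet module, for the ordering of each $X_i$ by increasing $j$, is \eqref{eq: parameter}. Let $I_n$ be the representation of $\bG(F_v)$ induced from it. Then $\mathcal E_v$ is a subquotient of $I_n$.

Suppose that $f^{2m}=0$, and view $\bV$ as a module over $F[T]/(T^{2m})$ through $f$. We call an element of $\g^f$ \emph{negligible} if, as an endomorphism of this module, it factors through a free module.

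\begin{lemma}\label{lem: small}
Let $\Sigma$ be a subquotient of $I_n$, $n\geqslant1$.
\begin{enumerate}
\item If $\Sigma$ has non-zero coinvariants for a character of a unipotent subgroup $R$, then that character is $\psi_Y$ for some $Y\in\g(F_v)$ with $Y^{2m}=0$.
\item In Lemma~\ref{lem: step}, suppose that $f^{2m}=0$. Then the negligible elements of $A$ act trivially on the module to which $A$ is adjoined. The same holds for $A'$ if $\varphi=0$.
\item Take the normalized Jacquet module of $\Sigma$ for the stabilizer of an $l$-dimensional subspace of $\bV^+$, and then its Whittaker coinvariants on $GL(l)$. For $l=2m$, the centre of $GL(l)$ acts on the result by $\omega^m\ab^{-2mn}$, and the other factor acts by a subquotient $\Sigma'$ of $I_{n-1}$. For $l=2m-1$, the result has a finite filtration on whose quotients the centre of $GL(l)$ acts by characters $\omega^m\theta_i^{-1}\ab^{-(2m-1)n}$.
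\end{enumerate}
\end{lemma}

\begin{proof}
(1) By exactness we may take $\Sigma=I_n$. By the localization principle \cite[\S6]{BZ1}, the character is trivial on $R\cap Q'$ for some conjugate $Q'$ of $Q$. So it is $\psi_Y$ with $Y$ in the nilradical of $\operatorname{Lie}Q'$. The self-dual flag of $Q'$ has $2m$ steps, so $Y^{2m}=0$.

(2) Suppose that a character $\psi_{\varphi'}$ of $\exp\mathfrak x^f$ occurs, where $\varphi'$ lies in the graded piece dual to $\mathfrak x$. Make the exchange and apply (1) to $\fr_t$ for $t$ slightly past the critical value. We get $Y=f+\varphi'+Y'$ with $Y^{2m}=0$, where $\varphi'$ has degree in $(-1,-\frac12)$ and $Y'$ has degrees greater than $-\frac12$. The term of lowest possible degree in $Y^{2m}-f^{2m}$ gives
\[
\sum_{i=0}^{2m-1}f^i\varphi'f^{2m-1-i}=0 .
\]
Hence $\varphi'$ is orthogonal to every endomorphism of the form $\sum_if^iXf^{2m-1-i}$. The identity of a free module of rank one has this form: let $X$ send $T^{2m-1}$ to $1$ and the lower powers of $T$ to $0$. Therefore every negligible element has this form.

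(3) The terms in the geometric lemma \cite{BZ2} are indexed by the dimensions $a_i,b_i$ in which a coordinate isotropic subspace of dimension $l$ meets $X_i$ and $X_i^*$. In such a term, the representation of $GL(l)$ is induced from characters of the groups $GL(a_i)$ and $GL(b_i)$. It is generic only if all $a_i,b_i\leqslant1$, and then these characters are $\theta_i\ab^{-n}$ and $\theta_{m+i}\ab^{-n}$. For $l=2m-1$ exactly one of them is omitted. For $l=2m$ only the term of the identity coset survives, and its second factor is $I_{n-1}$.
\end{proof}

\section{The lift}\label{sec: kernel}

Put $k=m-1$. Let $S$ be the quadratic space with basis $s_k,\dots,s_{-k}$ and $\pr{s_i}{s_{-i}}=(-1)^i$, all other products being zero. Let $W$ and $V$ be spaces of dimensions $2n$ and $2n+2m$. We take
\[
\bV=(W\otimes S)\oplus V,\qquad \bV^\pm=(W^\pm\otimes S)\oplus V^\pm ,
\]
and write $w_i=w\otimes s_i$ and $W_i=W\otimes s_i$. Let $h$ give $W_i$ level $i$ and $V$ level $0$. Let $f$ send $w_i$ to $w_{i-1}$ and kill $W_{-k}\oplus V$. Then $2h$ is neutral for $f$.

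Since $\dim S$ is odd, the homomorphism $Spin(W)\to Spin(W\otimes S)$ sends the scalar $-1$ to $-1$. We extend it to $GSpin(W)$ by the identity on scalars. The extension preserves $\sn$ and commutes with $\mu$. So we obtain a homomorphism
\[
\iota:\bJ(W,V):=\{(x,g)\in G(W)\times G(V):\lambda(x)=\lambda(g)\}\longrightarrow\bG
\]
whose image centralizes $h$ and $f$.

Let $n\geqslant2$ and let $\sigma$ be a unitary globally generic cuspidal representation of $G(W)(\A)$ with scalar character $\omega$. Put $\sigma^\flat=\sigma\otimes(\omega\circ\sn)^{-1}$. Its scalar character is $\omega^{-1}$. For $\phi\in\mathcal E$ and $u\in\sigma^\flat$, or right translates of such forms, define
\begin{equation}\label{eq: lift}
\Theta_{\phi,u}(g)=\int_{[SO(W)]}\phi^{U_h,f}\big(\iota(x\mu(\lambda g),g)\big)\,u\big(x\mu(\lambda g)\big)\,dx,\qquad g\in G(V)(\A).
\end{equation}
The integrand does not depend on the lift of $x$ to $GSpin(W)(\A)$. As $u$ is cuspidal, the integral converges and defines a function on $[G(V)]$.

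\begin{proposition}\label{prop: unramified}
There is a real number $\rho$, depending only on $m$ and $n$, such that $\Theta_{\phi,u}\cdot|\lambda|^\rho$ is a spherical Hecke eigenfunction with Satake class $c(\sigma_v)\oplus c(\epsilon_v)$ at almost every place $v$.
\end{proposition}

\begin{proposition}\label{prop: nonvanishing}
For some $\phi$ and $u$, the function $\Theta_{\phi,u}$ has a non-zero Whittaker coefficient.
\end{proposition}

\section{Proof of Proposition~\ref{prop: unramified}}\label{sec: unramified}

We work at a good finite place and allow any $n\geqslant0$. For a subquotient $\Sigma$ of $I_n$, put $K(\Sigma)=J(h,f)$. This is a representation of $\bJ(W,V)$. The element $\iota(\mu(t),\mu(t))$ will centralize all the data below, so it is affected only by modulus characters. These are powers of $|\lambda|$ whose exponents depend only on $m$ and $n$, and we omit them.

Let $n\geqslant1$. Choose basis vectors $w\in W^+$ and $e\in V^+$. Let $W'$ and $V'$ be the orthogonal complements of the corresponding hyperbolic planes, and let $P_W$ and $P_V$ be the stabilizers of the lines $Fw$ and $Fe$.

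\begin{lemma}\label{lem: filtration}
The normalized Jacquet module of $K(\Sigma)$ for $P_W$, a representation of $GL(1)\times\bJ(W',V)$, has a submodule that is compactly induced from
\[
\omega\,\delta_{P_V}^{1/2}\otimes K(\Sigma')
\]
on $(GL(1)^\Delta\times\bJ(W',V'))\ltimes N_{P_V}$. Here the induction is unnormalized, $GL(1)^\Delta$ scales $w$ and $e$ equally, and $N_{P_V}$ acts trivially. The quotient has a finite filtration on whose pieces $GL(1)$ acts by characters $\theta_i\ab$.
\end{lemma}

\begin{proof}
Let $C=w\otimes S$, and let $z$ have weight $1$ on $C$, weight $-1$ on $C^*$, and weight $0$ on the orthogonal complement of $C\oplus C^*$. The element $t\in GL(1)$ is mapped by $\iota$ to the product of $t\in GL(C)$ and the scalar $t^{-k}$. The part of $\g^f$ of positive $z$-degree is the sum of the following spaces.
\[
\begin{array}{l|c|c|c}
&\text{dimension}&h\text{-degree}&z\text{-degree}\\ \hline
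\Hom(W',Fw)\otimes f^i,\quad0\leqslant i\leqslant2k&2n-2&-i&1\\
A_V:=\Hom(V,Fw_{-k})&2n+2m&-k&1\\
\text{a line in }\wedge^2C,\quad0\leqslant i<k&1&-2i-1&2
\end{array}
\]
Condition \eqref{eq: hyp} holds for $(h+iz,f)$ for every $i\geqslant0$. The step starting from this pair adjoins the spaces with index $i$, and also $A_V$ if $i=k$. The first space with $i=0$ is $\operatorname{Lie}N_{P_W}$, so adjoining it gives the normalized Jacquet module.

All other spaces except $A_V$ consist of multiples of $f$ in the ring of module endomorphisms of $W\otimes S$. Multiplication by $T$ on $F[T]/(T^{2m-1})$ factors through $F[T]/(T^{2m})$. So these spaces are negligible, and they act trivially by Lemma~\ref{lem: small}(2).

Up to a modulus character, the Jacquet module is therefore $J(h+kz,f)$. We view it as a sheaf on the character group of $A_V$. The character attached to $v\in V$ is $\psi_{\varphi_v}$, where $\varphi_v$ sends $w_{-k}$ to $v$. The fibre at $v$ is a twist of $J(h+(k+1)z,f+\varphi_v)$. If it is non-zero, Lemma~\ref{lem: small}(1) gives $(f+\varphi_v)^{2m}=0$, on taking the term of lowest degree. Applying this to $w_k$ shows that $v$ is isotropic. So the sheaf is supported on $0$ and on the orbit of $e$.

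To compute the fibre at $0$, we continue the steps with $\varphi=0$. For large $i$, the module $J(h+iz,f)$ is obtained by taking further coinvariants from the module of Lemma~\ref{lem: small}(3) with $l=2m-1$. The spaces adjoined, other than $\operatorname{Lie}N_{P_W}$, have total $z$-degree
\[
(2n-2)2k+(2n+2m)+2k=2(2mn-n+1).
\]
Hence $GL(1)$ acts on the pieces of this fibre by the characters
\[
\omega^{-k}\cdot\omega^m\theta_i^{-1}\ab^{-(2m-1)n}\cdot\ab^{2mn-n+1}=\omega\theta_i^{-1}\ab .
\]
These are the characters $\theta_i\ab$ in another order.

To compute the fibre at $e$, put $h_1=h+(k+1)z$ and $f_1=f+\varphi_e$. The spaces adjoined so far, other than $\operatorname{Lie}N_{P_W}$, have total degree
\[
(2n-2)k+(2n+2m)+2k=2mn+2m
\]
for $GL(1)^\Delta$. The space $C_1=C\oplus Fe\subseteq\bV^+$ is a free module for $f_1$, and it occupies the levels $2k+1,\dots,0$. Define $z_1$ from $C_1$ as $z$ was defined from $C$. Condition \eqref{eq: hyp} holds for all the pairs $(h_1+iz_1,f_1)$, and we perform their steps with $\varphi=0$.

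Every element of $\g^{f_1}$ of positive $z_1$-degree factors through $C_1\oplus C_1^*$, so it is negligible. In particular $N_{P_V}$, which is adjoined at the first step, acts trivially. The spaces adjoined are those of $h_1$-degree at most $0$. There are none in $\wedge^2C_1$. The module maps $V'\to C_1$ contribute dimension $2n+2m-2$. The module maps $W'\otimes S\to C_1$ have degrees $-k,\dots,k$, and contribute dimension $(2n-2)m$. The total is $2mn+2n-2$.

For large $i$ we reach $K(\Sigma')$ by Lemma~\ref{lem: small}(3) with $l=2m$. So the fibre at $e$ is $K(\Sigma')$, and $GL(1)^\Delta$ acts on it by
\[
\omega^{-k}\cdot\omega^m\ab^{-2mn}\cdot\ab^{mn+m}\cdot\ab^{mn+n-1}=\omega\ab^{n+m-1}=\omega\,\delta_{P_V}^{1/2}.\qedhere
\]
\end{proof}

For $\chi=(\omega;\chi_1,\dots,\chi_n;\nu)$ put $\chi^\flat=(\omega^{-1};\chi_1\omega^{-1},\dots,\chi_n\omega^{-1};\nu)$ and
\[
\Theta(\Sigma,\chi)=\big(K(\Sigma)\otimes\Ind\chi^\flat\big)_{GSpin(W)},
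\]
where $\Ind$ denotes the normalized principal series. This is a representation of $G(V)$. We claim that if the $\chi_i$ have real exponents in $(-\frac12,\frac12)$, then $\Theta(\Sigma,\chi)$ is a subquotient of a principal series with parameter
\begin{equation}\label{eq: target}
(\omega;\chi_1,\dots,\chi_n,\eta_1,\dots,\eta_m;\nu\nu').
\end{equation}
For $n=0$ we have $\Theta(\Sigma,\chi)=\Sigma\otimes(\nu\circ\lambda)$, and the claim is clear. For $n\geqslant1$, Frobenius reciprocity expresses $\Theta(\Sigma,\chi)$ as coinvariants of the Jacquet module in Lemma~\ref{lem: filtration}. The quotient in that lemma contributes nothing, since $\theta_i\ab\chi_1\omega^{-1}$ has positive real exponent. The submodule contributes
\[
\Ind_{P_V}^{G(V)}\big(\chi_1\otimes\Theta(\Sigma',(\omega;\chi_2,\dots,\chi_n;\nu))\big).
\]
The claim follows by induction.

At almost every place we can choose $\chi$ representing $c(\sigma_v)$ so that $\sigma_v^\flat$ is a quotient of $\Ind\chi^\flat$. Its exponents satisfy the bound by \S\ref{subsec: global}. With the vectors at the other places fixed, \eqref{eq: lift} factors through $\Theta(\mathcal E_v,\chi)$. The spherical Hecke algebra acts on the spherical vectors of this module by \eqref{eq: target}. This proves Proposition~\ref{prop: unramified}.

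\section{Proof of Proposition~\ref{prop: nonvanishing}}\label{sec: nonvanishing}

\subsection{The kernel is generic}

\begin{lemma}\label{lem: generic}
Let $n\geqslant0$ and let $\phi$ be a $P$-generic function on $[\bG]$. Then $\phi^{U_hN_V,f+f_V}$ is not identically zero for some maximal unipotent subgroup $N_V$ of $SO(V)$ and some generic character $\psi_{f_V}$ of it.
\end{lemma}

\begin{proof}
For $n=0$ this is the hypothesis. For $n\geqslant1$ we use the notation of the proof of Lemma~\ref{lem: filtration}. Take the constant term of $\phi$ along the stabilizer of $C_1$, and then its Whittaker coefficient on $GL(C_1)$. After a translation, this gives a function satisfying the hypothesis for $n-1$. By induction, for large $i$ the coefficient of $\phi$ along $U_{h_1+iz_1}N_{V'}$ is non-zero, for $\psi_{f_1}$ and a generic character of $N_{V'}$.

Reverse the steps for $z_1$, and then the step from $(h+kz,f)$ to $(h_1,f_1)$, using Lemma~\ref{lem: exchange} with $D=N_{V'}$. We find that the coefficient along $U_{h+kz}A_VN_{V'}$ is non-zero, where the character of $A_V\cong V$ is given by pairing with $e$.

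Let $e^*\in V^-$ be dual to $e$, and let $N^*$ be the unipotent radical of the stabilizer of $Fe^*$. Put $N_V=N^*N_{V'}$, and extend the character of $N_{V'}$ to a generic character $\psi_{f_V}$. Inside $SO(V)\ltimes A_V$, the commutator pairs $N^*$ perfectly with $V'\subset A_V$, with values in $Fe^*$. So
\[
U_{h+kz}\cdot(Fe^*\oplus V')\qquad\text{and}\qquad U_{h+kz}\cdot Fe^*\cdot N^*
\]
are related by an exchange for $f+\varphi_e+f_V$. Both pairs are stable under $N_{V'}$. Hence the coefficient along $U_{h+kz}N_V$ is non-zero. Finally we reverse the remaining $k$ steps with $D=N_V$.
\end{proof}

\subsection{Passage to an affine group}

Fix $N_V$ and $f_V$ as in the lemma, for a $P$-generic form in $\mathcal E$. Choose a hyperbolic basis $e_{\pm1},e_{\pm2},\dots$ of $V$ adapted to $N_V$. We may assume that $f_V$ is a sum of negative simple root vectors with $f_Ve_j=e_{j+1}$ for $j\leqslant k$. Let $V^{(j)}$ be the orthogonal complement of $e_{\pm1},\dots,e_{\pm j}$, and put $N^{(j)}=N_V\cap SO(V^{(j)})$.

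Starting from $(h,f)$ we perform $k$ new steps. In the $j$-th step, $z$ has weight $1$ on $e_1,\dots,e_j$, and $\varphi$ is the simple root component of $f_V$ that sends $e_j$ to $e_{j+1}$. Before this step, $e_1,\dots,e_j$ form a Jordan chain with levels $j-1,\dots,0$. Module maps from $W\otimes S$ to this chain have degree at most $j-1-k<0$, and the exterior square of the chain has positive degrees. So \eqref{eq: hyp} holds, $A'$ is trivial, and $A$ is the unipotent radical of the stabilizer of $Fe_j$ in $SO(V^{(j-1)})$. Thus $A$ is already part of the integration over $N_V$.

Let $(h',f')$ be the final pair. In it $e_1,\dots,e_m$ form a chain with levels $k,\dots,0$. Let $\mathcal F_\phi$ be the coefficient of $\phi$ along $U_{h'}N^{(k)}$, for $\psi_{f'}$ and the restriction of $\psi_{f_V}$. Lemma~\ref{lem: exchange} has two consequences. First, $\mathcal F_\phi$ is not identically zero on $\mathcal E$. Second, taking the factor $GSpin(W)$ into $D$, it suffices to find $\phi$ and $u$ such that
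\begin{equation}\label{eq: period}
\int_{[SO(W)]}\mathcal F_\phi(x)u(x)\,dx\neq0 .
\end{equation}

There are now module maps of degree $0$ from $W\otimes S$ to the chain $e_1,\dots,e_m$. They are the maps
\[
w_j\longmapsto\pr aw\,e_{m-j}\quad(0\leqslant j\leqslant k),\qquad a\in W.
\]
They define a vector group isomorphic to $W$, which centralizes $h'$, $f'$ and $N^{(k)}$. So $\mathcal F_\phi$ is automorphic on the affine group $GSpin(W)\ltimes W$. The next lemma controls its Fourier expansion.

\begin{lemma}\label{lem: moments}
Let $Y\in\g(F_v)$ satisfy $Y^{2m}=0$ and induce the given character of $U_{h'}N^{(k)}$. Let $(Z,\xi)\in\mathfrak{so}(W)\times W$ represent the restriction of $\tr(Y\,\cdot)$ to $\mathfrak{so}(W)\ltimes W$. Then
\[
\pr{Z^j\xi}{\xi}=0\quad(0\leqslant j<2n-2),\qquad\pr{Z^{2n-2}\xi}{\xi}=\kappa ,
\]
where $\kappa\in F^\times$ does not depend on $Y$.
\end{lemma}

\begin{proof}
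The element $Y-f'$ does not lower levels. Let $E=W_k\oplus Fe_1$ be the space of top level. The map $f'^jx\mapsto Y^jx$, for $x\in E$ and $0\leqslant j\leqslant k$, is the identity on the graded pieces of the filtration by levels. Hence it is the restriction of an element of $U_{h'}$. Conjugation by $U_{h'}$ changes neither the hypothesis nor $(Z,\xi)$. So we may assume that $Y=f'$ on all vectors of positive level. Then, up to a fixed non-zero factor in $\xi$,
\[
\pr{Zw}{w'}=\pr{Yw_0}{w_0'},\qquad\pr\xi w=\pr{Ye_m}{w_0}.
\]

Let $L=\sum_{j=0}^{2k}Y^jW_k$. Its Gram matrix is block antitriangular with invertible antidiagonal blocks, so $\bV=L\oplus L^\perp$. Let $B$ be the compression of $Y$ to $L^\perp$. Since $L$ contains $W_0,\dots,W_k$, the space $L^\perp$ lies in $V\oplus W_1\oplus\dots\oplus W_k$ and projects isometrically onto $V$. This projection identifies $B$ with the compression of $Y$ to $V$, which lies in $f_V$ plus the Borel subalgebra containing $\operatorname{Lie}N_V$. Also $e_1\in L^\perp$. The principal grading of $V$ therefore gives
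\begin{equation}\label{eq: B}
\pr{B^ie_1}{e_1}=0\quad(i<d),\qquad\pr{B^de_1}{e_1}=\pr{f_V^de_1}{e_1}\neq0,\qquad d=2n+2m-2 .
\end{equation}

Write
\[
Y^{2k+1}w_k=\sum_{j=0}^{2k}Y^j(Z_jw)_k+\beta w,\qquad Z_j\in\operatorname{End}W,\quad\beta:W\to L^\perp .
\]
Pairing with $W_k$ gives $Z_{2k}=Z$, and pairing with $e_1$ gives $\beta^*e_1=\pm\xi$. Apply $Y$ to this identity and project to $L^\perp$. As $Y^{2k+2}=0$, we get $\beta Z=-B\beta$.

For $y\in L^\perp$, the vector $Yy$ is orthogonal to $Y^jW_k$ for $j<2k$. Hence $Yy=By\pm(\beta^*y)_k$. Iterating this and projecting $Y^{2m}y=0$ to $L^\perp$ gives $\beta\beta^*=\pm B^{2m}$. Therefore
\[
\pr{Z^j\xi}\xi=\pr{\beta Z^j\beta^*e_1}{e_1}=\pm\pr{B^{j+2m}e_1}{e_1},
\]
with a sign depending only on $j$ and $m$. Now apply \eqref{eq: B}.
\end{proof}

\subsection{Unfolding}

Put $W^{(0)}=W$. Expand $\mathcal F_\phi$ along $W$, the characters being indexed by $\xi_1\in W(F)$. If $\xi_1$ is isotropic and non-zero, its stabilizer is $SO(W^{(1)})\ltimes W^{(1)}$, where $W^{(1)}=\xi_1^\perp/F\xi_1$. We then expand along $W^{(1)}$, with characters $\xi_2$, and so on.

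Suppose that the coefficient for $\xi_1,\dots,\xi_i$ is not zero. By Lemma~\ref{lem: small}(1) at one good place, there is a pair $(Z,\xi)$ as in Lemma~\ref{lem: moments} such that each $\xi_j$, suitably normalized, is the image of $Z^{j-1}\xi$. If $\xi_i$ were zero, then $\xi$ would lie in a $Z$-stable totally isotropic subspace, which contradicts $\kappa\neq0$. Moreover $\pr{\xi_i}{\xi_i}=(-1)^{i-1}\pr{Z^{2i-2}\xi}\xi$. So $\xi_i$ is isotropic for $i<n$, and $\xi_n$ has a prescribed non-zero norm. At each stage, therefore, the characters that occur form a single orbit of $SO(W^{(i-1)})(F)$.

Fix representatives $\xi_1,\dots,\xi_n$, and let $D_i$ be the stabilizer of $\xi_i$ in $SO(W^{(i-1)})$. Thus $D_n=1$. Let $\mathcal F_{\phi,i}$ be the coefficient for $\xi_1,\dots,\xi_i$. Since $\mathcal F_\phi$ is not identically zero, neither is $\mathcal F_{\phi,n}$. Let $u_i$ be the coefficient of $u$ for $-\xi_2,\dots,-\xi_i$. Then $u_1=u$, and $u_n$ is a Whittaker coefficient. Let $\mathcal I_0(\phi,u)$ be the integral in \eqref{eq: period}, and put
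\[
\mathcal I_i(\phi,u)=\int_{[D_i]}\mathcal F_{\phi,i}(x)u_i(x)\,dx\qquad(1\leqslant i\leqslant n).
\]
Denote right translates by $x\phi$ and $xu$. For $a\in W^{(i)}(\A)$ and $0\leqslant i<n$, the Fourier expansion gives
\[
\mathcal I_i(a\phi,u)=\int_{D_{i+1}(\A)\backslash SO(W^{(i)})(\A)}\psi\big(\pr{x^{-1}\xi_{i+1}}a\big)\,\mathcal I_{i+1}(x\phi,xu)\,dx .
\]
The integral converges absolutely. Indeed, the sum of the absolute values of the Fourier coefficients of $\mathcal F_{\phi,i}$ has moderate growth (with $\mathcal F_{\phi,0}=\mathcal F_\phi$), while the coefficients of $u$ are uniformly rapidly decreasing on $[SO(W^{(i)})]$.

As a function of $a$, the right side is the Fourier transform of a finite measure on $W^{(i)}(\A)$, and the map $x\mapsto x^{-1}\xi_{i+1}$ is injective on the domain of integration. So if $\mathcal I_i$ vanishes identically, then so does $\mathcal I_{i+1}$. But $\mathcal I_n(\phi,u)=\mathcal F_{\phi,n}(1)u_n(1)$ does not vanish identically, because $\sigma$ is generic for every Whittaker datum. This proves \eqref{eq: period}, and with it Proposition~\ref{prop: nonvanishing}.

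\section{Proof of the main theorems}

\subsection{Proof of Theorem~\ref{thm: D}}

After twisting by powers of $|\sn|$ and $|\lambda|$ we may assume that $\sigma$ and $\epsilon$ are unitary. The first assertion follows from Propositions~\ref{prop: unramified} and~\ref{prop: nonvanishing} and Lemma~\ref{lem: extract}.

Suppose that the standard transfers $\tau_\sigma$ and $\tau_\epsilon$ have no common summand. If $\Theta_{\phi,u}$ were not cuspidal, its Satake family would come from a cuspidal representation of a proper Levi subgroup. Every cuspidal representation of a split general spin group has a weak standard transfer to a general linear group \cite{CFK}. By \cite{JS} we would then have
\[
\tau_\sigma\boxplus\tau_\epsilon=\tau'\boxplus(\tau'^\vee\otimes\omega)\boxplus\cdots
\]
for some cuspidal $\tau'$. This is impossible, because the summands on the left are distinct and satisfy \eqref{eq: AS}. So $\Theta_{\phi,u}$ is cuspidal. It has a central character by \eqref{eq: lift}. By Proposition~\ref{prop: nonvanishing}, for suitable $\phi$ and $u$ one of its irreducible components is globally generic. \qed

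\subsection{Global $L$-packets of similitude groups}

Let $\widetilde G$ be a split group $GSp(2N)$ or $GSO(2N)$, and let $\phi$ now denote a generic parameter of its derived group in the sense of \cite{Ar}. By \cite[Theorem 4.1]{Xu2} there is a global $L$-packet of $\widetilde G$ above $\phi$, unique up to twisting by Hecke characters of $\lambda$. Let $c(\phi)$ be its Satake family. We regard it up to these twists and, in the orthogonal case, up to the outer automorphism at each place. We again write $\oplus$ for the endoscopic transfer, which is given by multiplication in Clifford groups on the dual side. We need two facts.
\begin{enumerate}
\item[(X1)] Every automorphic representation of $\widetilde G$ with the standard Satake parameters of $\phi$ has Satake family $c(\phi)$. For cuspidal representations this is \cite[Theorem 4.1(2)]{Xu2}. The general case follows by parabolic induction and the uniqueness of the packet.
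\item[(X2)] If $\phi'$ and $\phi''$ are generic parameters of the two factors of a split elliptic endoscopic group, and one of them has no constituent of $GL$-type, then $c(\phi')\oplus c(\phi'')=c(\phi'\boxplus\phi'')$. This is contained in \cite[Theorem 4.5]{Xu2}.
\end{enumerate}

\begin{proposition}\label{prop: Xu}
For all discrete generic parameters $\phi_1,\phi_2$ of the two factors of a split elliptic endoscopic group of $\widetilde G$, we have $c(\phi_1)\oplus c(\phi_2)=c(\phi_1\boxplus\phi_2)$.
\end{proposition}

\begin{proof}
Write $\phi_i=\phi_{i,o}\boxplus\phi_{i,b}$, where $\phi_{i,b}$ is the sum of the constituents of $GL$-type. If $\phi_{i,b}$ is not empty, it has trivial determinant and even dimension at least $4$. By descent \cite{GRS} and \S\ref{subsec: global}, it is the parameter of a globally generic cuspidal representation of a split group $GSO$. Theorem~\ref{thm: D} with trivial scalar character, together with (X1), gives
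\[
c(\phi_{1,b})\oplus c(\phi_{2,b})=c(\phi_{1,b}\boxplus\phi_{2,b}).
\]
The operation $\oplus$ is commutative and associative. So by (X2),
\begin{align*}
c(\phi_1)\oplus c(\phi_2)&=c(\phi_{1,o})\oplus c(\phi_{2,o})\oplus c(\phi_{1,b})\oplus c(\phi_{2,b})\\
&=c(\phi_{1,o}\boxplus\phi_{2,o})\oplus c(\phi_{1,b}\boxplus\phi_{2,b})=c(\phi_1\boxplus\phi_2).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

We use induction on the semisimple rank. If $H$ is not elliptic, it is an endoscopic group of a proper Levi subgroup, and we conclude by parabolic induction \cite{La}. So let $H$ be elliptic.

Choose a central extension $G_1\to G$ by a split torus such that the derived group $G_{sc}$ of $G_1$ is simply connected. Embed each simple factor of $G_{sc}$ as the derived group of one of
\begin{equation}\label{eq: list}
GL(N),\qquad GSpin(2N+1),\qquad GSp(2N),\qquad G_{2N}.
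\end{equation}
Let $G'$ be the product of these groups. Its centre is a split torus, so the inclusion $Z(G_{sc})\to Z(G')$ extends to $Z(G_1)$. This gives an embedding of $G_1$ in $G_2=G'\times(G_1/G_{sc})$ that is the identity on derived groups.

The root subsystem of $H$ defines split endoscopic groups $H_1\subseteq H_2$ of $G_1\subseteq G_2$. Pull $\sigma$ back to $H_1$, and extend it to a globally generic cuspidal representation of $H_2$ as in \S\ref{subsec: global}. Suppose that the extension has a lift to $G_2$. Restriction gives a lift to $G_1$. Its central character is trivial on the kernel of $G_1\to G$ at almost all places, and hence everywhere. So it descends to $G$. It remains to treat the four groups in \eqref{eq: list}.

The group $GL(N)$ has no proper elliptic endoscopic group. For $G_{2N}$ we pull back and extend $\sigma$ to $G_{2n}\times G_{2m}$ and apply Theorem~\ref{thm: D}.

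For $GSp(2N)$ we extend $\sigma$ to $GSp(2n)\times GSO(2m)$. The two factors have discrete generic parameters by \cite{CKPSS,GRS}, and we apply (X1) and Proposition~\ref{prop: Xu}. The outer automorphism of an even orthogonal factor does not change a conjugacy class in $GSpin(2N+1,\mathbb C)$, so no ambiguity remains.

For $GSpin(2N+1)$, the representation $\sigma$ is a pair of globally generic cuspidal representations of odd general spin groups with the same central character $\omega$. By \cite{AS1,AS2}, each of them transfers to a sum of distinct cuspidal representations $\tau_i$ such that $L^S(s,\tau_i,\wedge^2\otimes\omega^{-1})$ has a pole at $s=1$. Write the sum of the two transfers as $\tau'\boxplus\tau'\boxplus\tau''$, with $\tau''$ multiplicity free. By \cite{HuS}, $\tau''$ is the weak transfer of a cuspidal representation $\pi''$ of an odd general spin group with central character $\omega$. (If $\tau''$ is empty, take $\pi''=\omega$.) A semisimple class in $GSp(2N,\mathbb C)$ is determined by its eigenvalues and its similitude factor. So the representation induced from $\tau'\otimes\pi''$ has the required Satake family, and this family is automorphic by \cite{La}. \qed

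\end{document}
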